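\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{The sharp threshold for pathwise uniqueness of stochastic reaction-diffusion equations in the space of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a reaction-diffusion equation on an interval, driven by space-time white noise with a non-degenerate, locally Lipschitz coefficient. It is perturbed by a non-local drift which is $\alpha$-H\"older continuous for the supremum norm, $0\le\alpha<1$, and takes values in the Besov space $B^{-\kappa}_{q,\infty}$, $1\le q\le\infty$. The value $\alpha=0$ stands for a Borel drift. We show that pathwise uniqueness holds for all such drifts and all initial data if and only if $\kappa<\min\{1+\alpha,\frac{3+\alpha}2-\frac1q\}$. At the critical value even uniqueness in law can fail, from every initial datum.
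\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
\left\{\begin{array}{l}
dX_t=[AX_t+F(t,X_t)+B(t,X_t)]\,dt+G(t,X_t)\,dw_t,\\[1mm]
X_0=x\in E.
\end{array}\right.
\end{equation}
The operator $A$ is $\partial_\xi^2$ on $(0,1)$. The state space $E$ is $C_0([0,1])$ under Dirichlet conditions and $C([0,1])$ under Neumann conditions, and $w$ is a cylindrical Wiener process in $H=L^2(0,1)$. The maps $F$ and $G$ are the composition operators of two locally Lipschitz functions $f$ and $\sigma$, with $\sigma$ locally bounded away from zero. The term $B$ is non-local. It is $\alpha$-H\"older continuous for the norm of $E$, or only Borel if $\alpha=0$, and its values are distributions with $-\kappa$ derivatives in $L^q$. Set
\begin{equation}\label{kc}
\kappa_c(\alpha,q)=\min\Big\{1+\alpha,\ \frac{3+\alpha}2-\frac1q\Big\},\qquad 0\le\alpha<1,\quad 1\le q\le\infty .
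\end{equation}
If $\kappa<\kappa_c(\alpha,q)$, pathwise uniqueness holds for every $x\in E$, and a strong solution exists under natural growth conditions (Theorem \ref{main}). If $\kappa\ge\kappa_c(\alpha,q)$, there is an admissible $B$ for which uniqueness in law fails for every $x$, already when $f=0$ and $\sigma=1$ (Theorem \ref{counter}).

Uniqueness for a bounded Borel drift in finite dimensions is Veretennikov's theorem \cite{Ve}. The Banach space problem \eqref{eq} was introduced by Cerrai, Da Prato and Flandoli \cite{CDF}. They obtained pathwise uniqueness when $\sigma=1$, $f$ is a dissipative $C^3$ function of polynomial growth, and $B:E\to E$ is bounded, H\"older continuous, and also bounded as a map between two spaces of H\"older functions. Theorem \ref{main} contains that result.

Most other work concerns Hilbert spaces. H\"older drifts $B:H\to H$ are treated in \cite{DF,ABGS}, Dini drifts with multiplicative noise in \cite{Wa}, and Borel drifts, outside an exceptional set of initial data, in \cite{DFPR,DFRV}. Addona, Bignamini, Orrieri and Scarpa \cite{ABOS} allow values in negative Sobolev spaces. For white noise, however, their drift must be continuous on a Sobolev space which does not embed in $E$.

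The closest result is due to Lu, Yang and Li \cite{LYL}. For additive noise and $\alpha$-H\"older maps $B:H\to H^{-\kappa}$, $\alpha>0$, they prove that the exact condition is $\kappa<1+\alpha$. Formula \eqref{kc} shows what changes when continuity is required only for the supremum norm. For $q=2$ the threshold drops to $1+\alpha/2$, and the value $1+\alpha$ is recovered precisely when $q\ge2/(1-\alpha)$. We also cover multiplicative noise and $\alpha=0$. Unlike \cite{LYL}, we do not discuss critical drifts of small seminorm. For drifts of the local form $b(X_t(\xi))$, much rougher functions $b$ are admissible; see \cite{GP,DHL} and the references in \cite{DHL}.

The proof uses no Kolmogorov equation. It rests on two estimates which improve each other. A bound on the distance between the laws of two solutions, with an additive error $\eta$, gives a bound on the distance between their paths. Combined with Girsanov's theorem, the latter gives back the bound on the laws, with error $\eta/2$. With error $1$ the bound is trivial, so the iteration can start. The geometry of $E$ enters in Lemma \ref{shift}, where a perturbation is cut into pieces according to the size of its values. For $\alpha=0$ the argument is borderline, and we show that only a double logarithm is lost.

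Several tools are borrowed. The martingale decomposition of Section \ref{sec4} is a form of L\^e's stochastic sewing \cite{Le}. Inf-convolutions \cite{LL} were combined with sewing in \cite{ABGS}. Removing most of a difference by a control, and leaving the rest for later, is an idea from \cite{HM,KS}; it is used together with sewing in \cite{BM}. Lemma \ref{davie} is Davie's estimate \cite{Da}, with the time-reversal proof of \cite{FPS,Sh}. Counterexamples in which each of a lacunary sequence of modes is forced by the next one appear in \cite{LYL}. Ours is a monotone cascade of this kind, built on wave packets when $q<2/(1-\alpha)$.

\subsection{Examples}

\begin{Example}
Every Borel map $B:E\to L^1(0,1)$ which is bounded on balls is admissible, since $\kappa_c(0,1)>0$. So the drifts $b(x(\xi_0))g(\xi)$ and $b(\max_{[0,\xi]}x)$ of \cite{CDF} are allowed for any locally bounded Borel function $b$.
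\end{Example}

\begin{Example}
A sensor at $\xi_0$ which controls a point source at $\xi_1$ corresponds to $B(x)=b(x(\xi_0))\,\delta_{\xi_1}$. We may take $q=2$ and $\kappa=1/2<\kappa_c(0,2)$, so $b$ may again be discontinuous.
\end{Example}

\begin{Example}
If $\Theta:E\to L^\infty(0,1)$ is H\"older continuous on balls, with any exponent $\alpha>0$, then the flux term $B(x)=\partial_\xi\Theta(x)$ is admissible, with $q=\infty$ and $\kappa=1$. An instance is $\Theta(x)(\xi)=b(\max_{[0,\xi]}x)$ with $b$ H\"older continuous.
\end{Example}

\subsection{Notations}

We write $|\cdot|_q$ for the norm of $L^q(0,1)$, $|\cdot|_E$ for the supremum norm and $\langle\cdot,\cdot\rangle$ for the scalar product of $H$. The sine or cosine basis of $H$ is $(e_k)$, so that $Ae_k=-\pi^2k^2e_k$. The semigroup $S(t)=e^{tA}$ is contractive in $E$ and in every $L^q$. Its kernel is non-negative and bounded by $ct^{-1/2}$ for $t\le1$.

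For $\kappa>0$, let $\B_q^{-\kappa}$ be the space of formal series $v=\sum v_ke_k$, with polynomially bounded coefficients, such that
\[
|v|_{-\kappa,q}=\sup_{0<t\le1}t^{\kappa/2}|S(t)v|_q<\infty .
\]
This is the Besov space $B^{-\kappa}_{q,\infty}$ attached to $A$. It contains $(I-A)^{\kappa/2}L^q$. Measurability and time integrals in this space are understood coefficient by coefficient. The kernel bound and the inequality $|AS(t)x|_q\le ct^{-1}|x|_q$ give, for $1\le p\le\infty$ and $\kappa<\kappa'\le\kappa+2$,
\begin{equation}\label{emb}
|v|_{-\kappa-(1/q-1/p)^+,\,p}\le c|v|_{-\kappa,q},\qquad
|S(s)v-v|_{-\kappa',q}\le cs^{(\kappa'-\kappa)/2}|v|_{-\kappa,q}.
\end{equation}
We use the convention $0^0=0$, and we put $d(x,y)=|x-y|_E^\alpha\wedge1$.

\section{The reaction-diffusion equation}\label{sec2}

Let $F(t,x)(\xi)=f(t,\xi,x(\xi))$ and $G(t,x)(\xi)=\sigma(t,\xi,x(\xi))$. The function $G(t,x)$ acts on the noise by multiplication.

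\begin{Hypothesis}\label{H1}
The functions $f,\sigma:[0,\infty)\times[0,1]\times\R\to\R$ are Borel. On each set $[0,\rho]\times[0,1]\times[-\rho,\rho]$ they are bounded and uniformly Lipschitz in the last variable, and $\inf|\sigma|>0$.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
There are $\alpha\in[0,1)$, $q\in[1,\infty]$ and $0<\kappa<\kappa_c(\alpha,q)$ such that $B:[0,\infty)\times E\to\B_q^{-\kappa}$ is Borel and, whenever $t,|x|_E,|y|_E\le\rho$,
\[
|B(t,x)|_{-\kappa,q}\le c_\rho,\qquad |B(t,x)-B(t,y)|_{-\kappa,q}\le c_\rho|x-y|_E^\alpha .
\]
\end{Hypothesis}

For $\alpha=0$ the second condition adds nothing to the first.

\begin{Definition}
A \emph{solution} of \eqref{eq} is a continuous adapted $E$-valued process, on a stochastic basis carrying $w$, such that
\[
X_t=S(t)x+\int_0^tS(t-u)(F+B)(u,X_u)\,du+\int_0^tS(t-u)G(u,X_u)\,dw_u .
\]
It is \emph{strong} if it is adapted to the augmented filtration of $w$.
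\end{Definition}

\subsection{The truncated equation}

Put
\[
p=\frac2{1-\alpha},\qquad \kappa_1=\kappa+\Big(\frac1q-\frac1p\Big)^+ .
\]
The condition $\kappa<\kappa_c(\alpha,q)$ says exactly that $\kappa_1<1+\alpha$. We can therefore fix $\theta$ and $\gamma\in(0,1/8]$ with $\theta+\gamma<1-\kappa_1/2$ and
\[
\frac{1-\alpha}2<\theta<\frac12\quad\text{if }\alpha>0,\qquad\qquad\theta=\frac12\quad\text{if }\alpha=0 .
\]
Let $|v|_*=|v|_{-2(1-\theta-\gamma),p}$. As $\theta\ge1/p$, for $t\le1$ we have
\begin{equation}\label{star}
|S(t)v|_p\le t^{\theta+\gamma-1}|v|_*,\qquad |S(t)v|_E\le ct^{\gamma-1}|v|_* .
\end{equation}

Given $\rho>0$, replace $(t,x)$ by $(t\wedge\rho,(x\wedge\rho)\vee(-\rho))$ in all the coefficients, and include $F$ in $B$. This gives the \emph{truncated equation}
\begin{equation}\label{trunc}
dX_t=[AX_t+B(t,X_t)]\,dt+G(t,X_t)\,dw_t .
\end{equation}
By \eqref{emb}, its coefficients satisfy, for all $t\ge0$ and $x,y\in E$,
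\begin{equation}\label{bdd}
\begin{gathered}
|B(t,x)|_*\le c,\qquad |B(t,x)-B(t,y)|_*\le c\,d(x,y),\\
\lim_{n\to\infty}\sup_{t,x}|B_n(t,x)-B(t,x)|_*=0,\quad\text{where }B_n=S(1/n)B,\\
0<c_\sigma\le|G(t,x)|\le c,\qquad |G(t,x)-G(t,y)|\le c|x-y|\quad\text{on }[0,1].
\end{gathered}
\end{equation}
Until Theorem \ref{main} we deal only with \eqref{trunc}, under \eqref{bdd}. These bounds are uniform in time. Accordingly, every statement below is meant for an arbitrary initial time, which we usually call $0$.

For a random function $Z$ we set $\|Z\|=(\E|Z|_p^p)^{1/p}$.

\begin{Lemma}\label{basic}
Let $(m_i)$ be $L^p$-valued martingale differences, let $g$ be progressively measurable, and put $I_t=\int_0^tS(t-u)g_u\,dw_u$. For $t\le1$ and a fixed large $m\ge p$,
\begin{align}
\Big\|\sum m_i\Big\|^2&\le c\sum\|m_i\|^2,\label{burk}\\
\|I_t\|^2&\le c\int_0^t(t-u)^{-1/2}\|g_u\|^2\,du,\label{convp}\\
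\E\sup_{s\le t}|I_s|_E^m&\le c\,t^{m/8}\sup_{u\le t}\E|g_u|_\infty^m.\label{convE}
\end{align}
The same holds for a Gaussian noise, white in time, whose spatial covariance is at most the identity.
\end{Lemma}

\begin{proof}
For \eqref{burk} and \eqref{convp}, apply Burkholder's inequality at each $\xi$, and then Minkowski's inequality in $L^{p/2}(\Omega\times(0,1))$. In \eqref{convp} the bracket is at most $c\int_0^t(t-u)^{-1/2}S(t-u)(g_u^2)(\xi)\,du$. Estimate \eqref{convE} is the usual consequence of the factorization method \cite{DZ}; any exponent below $1/4$ could replace $1/8$.
\end{proof}

\subsection{Approximate solutions}

Fix $\delta\in(0,10^{-2}]$. A \emph{forcing} is a deterministic bounded Borel function of time with values in $L^p$.

\begin{Definition}
A \emph{$\delta$-solution with forcing $v$} is a solution, on some stochastic basis, of
\[
dX_t=[AX_t+B(t,X_t)+r_t+v_t]\,dt+G(t,X_t)\,dw_t,
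\]
where $r$ is any progressively measurable process with $|r_t|_*\le\delta$. It is \emph{free} if $v=0$.
\end{Definition}

The Fourier coefficients of $r$ can be read off from $(X,w)$ in a non-anticipating way. So being a $\delta$-solution is a property of the law of $(X,w)$, and the usual operations on weak solutions apply (see \cite{On,Ku}). We use four of them.

\medskip\noindent
\emph{Conditioning.} Given $\F_s$, a $\delta$-solution is almost surely a $\delta$-solution starting from $X_s$ at time $s$, with the same forcing. This holds jointly for two $\delta$-solutions with the same $w$.

\medskip\noindent
\emph{Gluing.} Any two $\delta$-solutions can be realized on one basis, with the same $w$, by taking them conditionally independent given $w$. This is the Yamada--Watanabe construction.

\medskip\noindent
\emph{Change of measure.} Let $X$ be free on $[0,t]$ and let $v$ be a forcing. Weight the probability by the stochastic exponential of $\int\langle v_u/G(u,X_u),dw_u\rangle$. Then $X$ becomes a $\delta$-solution with forcing $v$. By Pinsker's inequality, the expectation of a variable with values in $[0,1]$ changes by at most
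\begin{equation}\label{pinsker}
c_\sigma^{-1}\sqrt t\,\sup_u|v_u|_2 .
\end{equation}

\medskip\noindent
\emph{Existence.} Take $n$ with $|B_n-B|_*\le\delta$. The map $B_n$ is bounded in $H$. Solving $dX=AX\,dt+G(t,X)\,dw$ and applying Girsanov's theorem, we obtain a weak solution with drift $B_n$, starting from $x$ at time $s$. This is a free $\delta$-solution, which we denote by $X^{s,x}$. Its law depends on $(s,x)$ in a Borel way.

\section{The distance between the laws}\label{sec3}

In this section and the next, $T\in(0,1]$, $\eta\in[\delta,1]$ and $K\ge1$ are parameters. Constants never depend on $\delta,\eta,T,K$.

A \emph{pair} on $[0,t]$, $t\le T$, consists of two $\delta$-solutions with the same $w$. The first, $X$, is free and starts from some $x\in E$. The second, $Y$, starts from $x+a+z$, with $a,z\in E$, and has a forcing $v$ with $\sup_u|v_u|_p\le V$. The part $a$ will be measured in $E$, and the part $z$ in $L^p$. \emph{When $\alpha=0$ we always take $a=0$.}

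We propagate $a$ by the Lipschitz equation
\[
U_u=S(u)a+\int_0^uS(u-s)[G(s,X_s+U_s)-G(s,X_s)]\,dw_s .
\]
By \eqref{convE}, its solution satisfies
\begin{equation}\label{U}
(\E|U_u|_E^m)^{1/m}\le(1+cu^{1/8})|a|_E .
\end{equation}
Define $J$, $Z$ and $R$ by
\begin{equation}\label{dec}
J_uv=\int_0^uS(u-s)v_s\,ds,\qquad Z_u=Y_u-X_u-U_u=S(u)z+J_uv+R_u,
\end{equation}
and introduce the finite number
\[
D=\sup_{u\le t}\|Z_u\|+tV+t^\theta(|a|_E^\alpha+\eta).
\]
Let $\T$ be the class of Borel functions $\varphi:E\to\R$ with $|\varphi(x)-\varphi(y)|\le d(x,y)$. We consider two properties. The constant $\Lambda$ in the first will be fixed in Proposition \ref{halve}.

\medskip\noindent
$\mathbf W(\eta)$: for every pair and every $\varphi\in\T$,
\[
|\E\varphi(Y_t)-\E\varphi(X_t)|\le2|a|_E^\alpha+\Lambda t^{-\theta}(|z|_p+tV)+\eta .
\]

\noindent
$\mathbf A(\eta,K)$: for every pair, every interval $I\subset[0,t]$ of length $h$, and every Borel map $\Phi:I\times E\to L^p$ with $|\Phi_u(x)-\Phi_u(y)|_p\le d(x,y)$,
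\[
\Big\|\int_I[\Phi_u(Y_u)-\Phi_u(X_u)]\,du\Big\|\le Kh^{1-\theta}D .
\]

By gluing, $\mathbf W(\eta)$ also applies to $\delta$-solutions defined on different spaces. By duality, it extends to $L^p$-valued test functions. The aim of this section is to pass from $\mathbf A(\eta,K)$ to $\mathbf W(\eta/2)$.

\begin{Lemma}\label{strong}
There is $c_1\ge1$ such that, if $\mathbf A(\eta,K)$ holds, every pair with $c_1Kt^\gamma\le1$ satisfies
\[
\sup_{u\le t}\|R_u\|\le c_1Kt^\gamma\big(|z|_p+tV+t^\theta(|a|_E^\alpha+\eta)\big).
\]
\end{Lemma}

\begin{proof}
We have
\begin{align*}
R_u={}&\int_0^uS(u-s)[B(s,Y_s)-B(s,X_s)]\,ds+\int_0^uS(u-s)(r^Y_s-r^X_s)\,ds\\
&+\int_0^uS(u-s)[G(s,Y_s)-G(s,X_s+U_s)]\,dw_s .
\end{align*}
Cut the first integral along the intervals $[u-2h_j,u-h_j]$, where $h_j=2^{-j}u$, $j\ge1$. By \eqref{star} and \eqref{bdd}, on the $j$th interval we may apply $\mathbf A(\eta,K)$ to a fixed multiple of $h_j^{1-\theta-\gamma}S(u-s)B(s,\cdot)$. So this interval contributes at most $cKh_j^\gamma D$. The second integral is bounded by $c\delta t^{\theta+\gamma}\le ct^\gamma D$. By \eqref{convp}, the third is bounded by $ct^{1/4}D$. Hence $\sup_u\|R_u\|\le cKt^\gamma D$. Since
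\[
D\le\sup_u\|R_u\|+|z|_p+2tV+t^\theta(|a|_E^\alpha+\eta),
\]
the claim follows with $c_1=4c\vee1$.
\end{proof}

The next lemma is the origin of the exponent $p=2/(1-\alpha)$.

\begin{Lemma}\label{shift}
Assume $\mathbf A(\eta,K)$ and $c_1KT^\gamma\le1$. Let $X$ be a free $\delta$-solution on $[0,t]$, $t\le T$, and let $v$ be a forcing with $\sup_u|v_u|_p\le V$. Let $\psi:E\to[0,1]$ satisfy
\[
|\psi(x)-\psi(y)|\le\min\{2|x-y|_E^\alpha,\ L|x-y|_p\}.
\]
Then, with $c_0$ depending only on $\alpha,\theta,c_\sigma$,
\[
|\E\psi(X_t+J_tv)-\E\psi(X_t)|\le c_0t^{1-\theta}V+cLKt^{\gamma/2}(tV+t^\theta\eta).
\]
\end{Lemma}

\begin{proof}
Put $\bar R=c_1Kt^\gamma(tV+t^\theta\eta)$. Let $v'$ be a forcing with $\sup_u|v'_u|_p\le V$, and let $\chi$ be bounded and $L'$-Lipschitz for $|\cdot|_p$. A change of measure turns $X$ into a $\delta$-solution $Y$ with forcing $v'$. Gluing $Y$ to the original $X$, we get $Y_t=X_t+J_tv'+R_t$ with $\|R_t\|\le\bar R$. By \eqref{pinsker},
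\begin{equation}\label{one}
|\E\chi(X_t+J_tv')-\E\chi(X_t)|\le c_\sigma^{-1}\operatorname{osc}(\chi)\sqrt t\,\sup_u|v'_u|_2+L'\bar R .
\end{equation}
This proves the lemma if $\alpha=0$.

Let $\alpha>0$, so that $p>2$. Choose $1\le n\le c\log(2/t)$ with $2^{n(1-p/2)}\le\sqrt t$. Write $v=v^0+\dots+v^n$, where
\[
v^0=v1_{\{|v|\le V\}},\quad v^j=v1_{\{2^{j-1}V<|v|\le2^jV\}}\ \ (0<j<n),\quad v^n=v1_{\{|v|>2^{n-1}V\}} .
\]
Then $|v^j_u|_p\le V$ and $|v_u^j|_2\le c2^{j(1-p/2)}V$ for all $j$, while $|J_tv^j|_E\le2^jtV$ for $j<n$. We add the pieces one at a time. The assumptions on $\psi$ are invariant under translations, so it suffices to estimate
\[
Q_j=|\E\psi(X_t+J_tv^j)-\E\psi(X_t)| .
\]
By \eqref{one}, $Q_n\le ctV+L\bar R$. For $j<n$, put $\lambda=2^{jp/2}\sqrt t$ and
\[
\psi_1(x)=\inf_{y\in E}\{\psi(x+y)+2\lambda^{\alpha-1}|y|_E\}.
\]
This function is $2\lambda^{\alpha-1}$-Lipschitz for $|\cdot|_E$ and $L$-Lipschitz for $|\cdot|_p$, and $0\le\psi-\psi_1\le2\lambda^\alpha$. Use the first property for $\psi_1$, and \eqref{one} for $\psi-\psi_1$. As $p(1-\alpha)=2$, the powers of $2^j$ cancel:
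\[
Q_j\le2\lambda^{\alpha-1}2^jtV+c\lambda^\alpha2^{j(1-p/2)}\sqrt t\,V+2L\bar R\le ct^{(1+\alpha)/2}V+2L\bar R .
\]
Now sum over $j$. The factor $\log(2/t)$ is absorbed because $(1+\alpha)/2>1-\theta$ and $\gamma>\gamma/2$.
\end{proof}

\begin{Proposition}\label{halve}
Let $\Lambda=3(c_0+1)$. There is $c_2\ge c_1$ such that $\mathbf A(\eta,K)$ and $c_2KT^{\gamma/2}\le1$ imply $\mathbf W(\eta/2)$.
\end{Proposition}

\begin{proof}
\emph{Step 1. Reductions.} As $\T=-\T$, an upper bound for $\E\varphi(Y_t)-\E\varphi(X_t)$ suffices. Adding a constant, we take $0\le\varphi\le1$. We may also suppose that $\varphi$ is Lipschitz for $|\cdot|_p$, with some constant $L_\varphi$. Indeed, for $\alpha>0$ the functions
\[
x\mapsto\inf_{y\in E}\{\varphi(S(1/k)x+y)+k|y|_E\}
\]
are of this kind, belong to $\T$ and converge pointwise to $\varphi$. For $\alpha=0$ we approximate $\varphi$ in $L^1$ of the two laws, which is possible since $|\cdot|_2$ generates the Borel sets of $E$.

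Fix $t$, $v$ and $\varphi$, and put $t_n=2^{-n}t$, $s_n=t-t_n$. Say that $P_n(\mu,b)$ holds if
\[
\E\varphi(Y_t)-\E\varphi(X_t)\le\mu|a|_E^\alpha+\Lambda t_n^{-\theta}|z|_p+b
\]
for every pair on $[s_n,t]$ with forcing $v$. For such a pair, \eqref{U} and Lemma \ref{strong} bound the left side by
\[
(1+ct_n^{1/8})|a|_E^\alpha+L_\varphi\big(2|z|_p+2t_nV+t_n^\theta(|a|_E^\alpha+\eta)\big).
\]
Hence $P_n(3/2,b_n)$ holds for all large $n$, with $b_n\to0$.

\medskip
\emph{Step 2. One step backwards.} Suppose that $P_{n+1}(\mu,b)$ holds, with $1\le\mu\le2$. Put $\tau=t_{n+1}$ and $L=\Lambda\tau^{-\theta}$. Define
\[
\psi(y)=\inf\big\{\E\varphi(X_t)+\mu|a|_E^\alpha+L|z|_p\big\},
\]
where the infimum is over $a$, $z$ and all free $\delta$-solutions $X$ starting from $y-a-z$ at time $s_{n+1}$. Then $0\le\psi\le1$ and
\[
|\psi(x)-\psi(y)|\le\min\{\mu|x-y|_E^\alpha,\ L|x-y|_p\}.
\]
For $\delta$-solutions starting from $y$ at time $s_{n+1}$, we have $\E\varphi(X_t)\ge\psi(y)$ if $X$ is free, and $\E\varphi(Y_t)\le\psi(y)+b$ if $Y$ has forcing $v$. Thus, for a pair on $[s_n,t]$, conditioning gives
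\[
\E\varphi(Y_t)-\E\varphi(X_t)\le b+\E\psi(Y_{s_{n+1}})-\E\psi(X_{s_{n+1}}).
\]

Apply \eqref{dec} on $[s_n,s_{n+1}]$, an interval of length $\tau$. At its right end,
\[
Y=X+U+J\tilde v+R,\qquad\text{where }\tilde v_u=v_u+\tau^{-1}S(u-s_n)z .
\]
Here $\tau\sup_u|\tilde v_u|_p\le|z|_p+\tau V$. Remove $U$ by \eqref{U}, $R$ by Lemma \ref{strong}, and $J\tilde v$ by Lemma \ref{shift}. With $\eps_n=cKt_{n+1}^{\gamma/2}$, we obtain
\begin{multline*}
\E\psi(Y_{s_{n+1}})-\E\psi(X_{s_{n+1}})\\
\le(\mu+\eps_n)|a|_E^\alpha+(c_0+\eps_n)\tau^{-\theta}(|z|_p+\tau V)+\eps_n\eta .
\end{multline*}
Choose $c_2$ so large that $\sum_{n\ge0}\eps_n\le1/2$. Since $(c_0+1)\tau^{-\theta}\le\Lambda t_n^{-\theta}$, we have proved
\[
P_n\big(\mu+\eps_n,\ b+(c_0+1)t_{n+1}^{1-\theta}V+\eps_n\eta\big).
\]

\medskip
\emph{Step 3. Conclusion.} Start from $P_n(3/2,b_n)$ and go down to the index $0$. The first parameter never exceeds $2$, and $\sum_{k\ge1}t_k^{1-\theta}\le3t^{1-\theta}$. We arrive at $P_0(2,\,b_n+\Lambda t^{1-\theta}V+\eta/2)$, and we let $n\to\infty$.
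\end{proof}

\section{Averaging of the perturbation}\label{sec4}

We now go in the opposite direction. Throughout this section $\mathbf W(\eta)$ is assumed.

Fix a pair, an interval $I=[s_0,s_0+h]$ and a map $\Phi$ as in $\mathbf A(\eta,K)$. Subtracting $\Phi_u(0)$, we may suppose $|\Phi|_p\le1$. Put
\[
\Delta_u=\Phi_u(Y_u)-\Phi_u(X_u),\qquad\Delta_u^\ell=\E\big[\Delta_u\,\big|\,\F_{(u-\ell)\vee s_0}\big],
\]
and
\[
M(\ell,\tau)=\sup\Big\{\Big\|\int_{I'}\Delta^\tau_u\,du\Big\|:\ I'\subset I\text{ an interval of length at most }\ell\Big\}.
\]

\begin{Lemma}\label{sew}
For $0\le\tau\le\ell\le h$, $\ell>0$, we have
\begin{gather}
M(\ell,\ell)+M(\ell,\ell/2)\le c\,\ell^{1-\theta}D,\label{M}\\
\Big\|\int_I(\Delta_u^\tau-\Delta_u^\ell)\,du\Big\|\le c\,(h/\ell)^{1/2}\big(M(\ell,\tau)+M(\ell,\ell)\big),\label{level}\\
\Big\|\int_I(\Delta_u-\Delta_u^\ell)\,du\Big\|\le c\,(h\ell)^{1/2}.\label{tail}
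\end{gather}
\end{Lemma}

\begin{proof}
Condition at time $s=(u-\ell)\vee s_0$ and apply $\mathbf W(\eta)$, with $U_s$ and $Z_s$ in the roles of $a$ and $z$. By \eqref{U}, this gives $\|\Delta_u^\ell\|\le c(u-s)^{-\theta}D$. Integration yields \eqref{M}.

Let $m_i$ be the integral of $\Delta^\tau-\Delta^\ell$ over $I\cap[s_0+i\ell,s_0+(i+1)\ell]$. It is $\F_{s_0+(i+1)\ell}$-measurable and has zero mean given $\F_{s_0+(i-1)^+\ell}$. So the terms with even $i$ are martingale differences, as are those with odd $i$. Now \eqref{level} follows from \eqref{burk}. Taking $\tau=0$ and using $|\Delta_u|_p\le1$, we get \eqref{tail}.
\end{proof}

\subsection{H\"older perturbations}

\begin{Proposition}\label{holder}
If $\alpha>0$, then $\mathbf W(\eta)$ implies $\mathbf A(\eta,c)$. If $\alpha=0$, it implies $\mathbf A(\eta,K_0)$ with $K_0=c\log(1/\delta)$.
\end{Proposition}

\begin{proof}
Telescope along $\ell=2^{-k}h$, $0\le k\le n$. Lemma \ref{sew} gives
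\[
\Big\|\int_I\Delta_u\,du\Big\|\le ch^{1-\theta}D\sum_{k=0}^n2^{-k(1/2-\theta)}+c2^{-n/2}h .
\]
If $\theta<1/2$, let $n\to\infty$. If $\theta=1/2$, take the first $n$ with $2^{-n}\le\delta^2$, and note that $h\delta\le\sqrt h\,D$.
\end{proof}

\subsection{Borel perturbations}

Here $\alpha=0$, so $p=2$, $\theta=1/2$ and $Z=Y-X$. The constant $K_0$ is too large for the proof of uniqueness. We reduce it by treating many dyadic scales at once. Two preliminary lemmas are needed.

\begin{Lemma}\label{davie}
Let $\beta$ be a real Brownian motion and let $g:[0,\ell]\times\R\to H$ be Borel, with $|g|_2\le1$. For every $\lambda\in\R$,
\[
\Big\|\int_0^\ell[g(u,\beta_u+\lambda)-g(u,\beta_u)]\,du\Big\|\le4\sqrt\ell\,|\lambda| .
\]
\end{Lemma}

\begin{proof}
By approximation, take $g$ smooth, with bounded derivatives and finite dimensional range. The integral $\int_0^\ell g'(u,\beta_u)\,du$ is the covariation of $g(\cdot,\beta)$ and $\beta$. It is therefore the difference of the backward and the forward It\^o integrals of $g(\cdot,\beta)$. The reversed process $\beta_{\ell-u}$ is a Brownian motion with drift $-\beta_{\ell-u}/(\ell-u)$. Hence
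\[
\Big\|\int_0^\ell g'(u,\beta_u)\,du\Big\|\le2\sqrt\ell+\int_0^\ell u^{-1/2}\,du=4\sqrt\ell .
\]
Apply this to the translates of $g$ and integrate from $0$ to $\lambda$.
\end{proof}

\begin{Lemma}\label{split}
Let $X$ be a free $\delta$-solution on $[0,\ell]$, $\ell\le1$, starting from $x$. Let $y\in E$ with $|y|_2=1$. On an extension of the basis there are a real Brownian motion $\beta$ and a continuous $E$-valued process $X'$, independent of $\beta$, such that
\[
\sup_{u\le\ell}\|X_u-X'_u-c_\sigma\beta_uS(u)y\|\le c\,\ell^{1/2+\gamma}.
\]
\end{Lemma}

\begin{proof}
The function $k_u=c_\sigma S(u)y/G(u,S(u)x)$ is deterministic, and $|k_u|_2\le1$. With an independent Brownian motion $\tilde\beta$, set
\[
d\beta_u=\langle k_u,dw_u\rangle+(1-|k_u|_2^2)^{1/2}d\tilde\beta_u,\qquad dw'_u=dw_u-k_u\,d\beta_u .
\]
The processes $\beta$ and $w'$ are jointly Gaussian and uncorrelated, hence independent. The spatial covariance of $w'$ is $I-k_u\otimes k_u$. Let $X'$ solve $dX'=AX'\,du+G(u,X')\,dw'$ with $X'_0=x$. It is a function of $w'$. The difference $\Theta_u=X_u-X_u'-c_\sigma\beta_uS(u)y$ equals
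\begin{align*}
&\int_0^uS(u-s)[B(s,X_s)+r_s]\,ds+\int_0^uS(u-s)[G(s,X_s)-G(s,S(s)x)]k_s\,d\beta_s\\
&\qquad+\int_0^uS(u-s)[G(s,X_s)-G(s,X'_s)]\,dw'_s .
\end{align*}
By \eqref{star} and \eqref{convE}, $\E|X_s-S(s)x|_E^2\le cs^{2\gamma}$. Thus the first two terms have norm at most $c\ell^{1/2+\gamma}$. Using \eqref{convp} for the third, we get
\[
\|\Theta_u\|^2\le c\ell^{1+2\gamma}+c\int_0^u(u-s)^{-1/2}(\|\Theta_s\|^2+\ell)\,ds .
\]
The singular Gronwall lemma concludes the proof.
\end{proof}

Put $\eps=\gamma/2$ and $\omega_*=(2c_1K_0)^{-1/\eps}\le1/2$. By Proposition \ref{holder} and Lemma \ref{strong}, every pair on an interval of length $s\le T\wedge\omega_*$ satisfies
\begin{equation}\label{lin}
\sup_u\|R_u\|\le s^\eps(|z|_2+sV+\sqrt s\,\eta).
\end{equation}

\begin{Lemma}\label{block}
Let $0<\omega\le\omega_*$, $\ell=\omega h$ and $\tau=\omega^\eps\ell$. Then $M(\ell,\tau)\le c\sqrt\ell\,D$.
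\end{Lemma}

\begin{proof}
We shall use repeatedly that
\[
\tau\le\ell\le\omega,\qquad \ell\tau^{-1/2}=\sqrt\ell\,\omega^{-\eps/2}.
\]
Let $I'\subset I$ have length at most $\ell$. By \eqref{M}, its initial part of length at most $\tau$ contributes at most $c\sqrt\tau D$. Moving the time origin to the left end of $I'$, we are left with $\int_0^{\ell_0}\Delta_{u+\tau}^\tau\,du$ for some $\ell_0\le\ell$.

\medskip
\emph{Step 1. Freezing the difference.} Put $\Psi_u(x)=\E\,\Phi_{u+\tau}(X^{u,x}_{u+\tau})$. By $\mathbf W(\eta)$,
\begin{equation}\label{Psi}
|\Psi_u(x)-\Psi_u(y)|_2\le\Lambda\tau^{-1/2}|x-y|_2+\eta,
\end{equation}
and, after conditioning at time $u$,
\[
|\Delta_{u+\tau}^\tau-\Psi_u(Y_u)+\Psi_u(X_u)|_2\le\Lambda\sqrt\tau\,V+2\eta .
\]
The integral of the last error is at most $c\sqrt\ell(hV+\sqrt h\,\eta)$.

Now condition on $\F_0$, so that $X_0$ and $z=Z_0$ are deterministic. By \eqref{lin},
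\[
\|Y_u-X_u-S(u)z\|\le2\omega hV+\omega^\eps(|z|_2+\sqrt\ell\,\eta).
\]
In view of \eqref{Psi}, replacing $Y_u$ by $X_u+S(u)z$ changes the integral by at most $c\sqrt\ell(|z|_2+hV+\sqrt h\,\eta)$ in norm. It remains to prove, for deterministic $z\in E$, that
\begin{equation}\label{goal}
\|\Gamma(z)\|\le c\sqrt\ell\,|z|_2+c\ell\eta,\qquad
\Gamma(z)=\int_0^{\ell_0}[\Psi_u(X_u+S(u)z)-\Psi_u(X_u)]\,du .
\end{equation}
The lemma then follows by taking the $L^2(\Omega)$ norm of the conditional bounds.

\medskip
\emph{Step 2. The case $|z|_2\ge\sqrt\ell\,\omega^\eps$.} Apply Lemma \ref{split} with $y=z/|z|_2$, and replace $X_u$ by $X_u'+c_\sigma\beta_uS(u)y$ in $\Gamma(z)$. By \eqref{Psi}, the error is at most
\[
c\ell\tau^{-1/2}\ell^{1/2+\gamma}+2\ell\eta\le c\ell\omega^{3\eps/2}+2\ell\eta\le c\sqrt\ell\,|z|_2+2\ell\eta .
\]
Conditionally on $X'$, Lemma \ref{davie} applies to $g(u,s)=\Psi_u(X'_u+c_\sigma sS(u)y)$, with $\lambda=|z|_2/c_\sigma$. This gives \eqref{goal}.

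\medskip
\emph{Step 3. Linearization of $\Psi$.} We claim that for all $u,x$ there is a linear map $\mathcal L:E\to H$ such that, if $|y|_2\le\sqrt\tau$,
\begin{equation}\label{taylor}
|\Psi_u(x+y)-\Psi_u(x)-\mathcal Ly|_2\le c\Big(\omega^\eps\frac{|y|_2}{\sqrt\tau}+\frac{|y|_2^2}\tau+\eta\Big).
\end{equation}
Change the measure so that $X^{u,x}$ acquires the forcing
\[
v'_{u+s}=2\tau^{-1}S(s)y\,1_{\{s\le\tau/2\}},
\]
and let $\mathcal E$ be the density. Glue the resulting process to $X^{u,x+y}$. At time $u+\tau/2$ the forcing has exactly compensated the term $-S(\tau/2)y$ in \eqref{dec}. By \eqref{lin}, the two processes then differ by at most $\omega^\eps(2|y|_2+\sqrt\tau\,\eta)$ in norm. Both are free afterwards, so $\mathbf W(\eta)$ gives
\[
\big|\Psi_u(x+y)-\E[\mathcal E\,\Phi_{u+\tau}(X^{u,x}_{u+\tau})]\big|_2\le c\,\omega^\eps\tau^{-1/2}|y|_2+c\eta .
\]
The density is the stochastic exponential of a martingale $N$ which is linear in $y$ and has bracket at most $c|y|_2^2/\tau\le c$. Therefore $\mathcal E-1-N=\int(\mathcal E-1)\,dN$ has $L^2$ norm at most $c|y|_2^2/\tau$. This proves \eqref{taylor}, with $\mathcal Ly=\E[N\Phi_{u+\tau}(X^{u,x}_{u+\tau})]$.

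\medskip
\emph{Step 4. The case $0<|z|_2<\sqrt\ell\,\omega^\eps$.} Choose $\lambda>1$ such that $\lambda|z|_2=\sqrt\ell\,\omega^\eps=\sqrt\tau\,\omega^{\eps/2}$. Use \eqref{taylor} at the point $X_u$, once with $y=S(u)z$ and once with $y=\lambda S(u)z$. The linear terms cancel, and
\[
\|\Gamma(z)-\lambda^{-1}\Gamma(\lambda z)\|\le c\ell\big(\omega^{\eps/2}\tau^{-1/2}|z|_2+\eta\big)=c\sqrt\ell\,|z|_2+c\ell\eta .
\]
Step 2 applies to $\lambda z$, and \eqref{goal} follows.
\end{proof}

\begin{Proposition}\label{borel}
If $\alpha=0$, then $\mathbf W(\eta)$ implies $\mathbf A(\eta,c\log\log(1/\delta))$.
\end{Proposition}

\begin{proof}
Set $\omega_0=1$. Put $\omega_{k+1}=\omega_k/2$ if $\omega_k>\omega_*$, and $\omega_{k+1}=\omega_k^{1+\eps}$ otherwise. Stop at the first $n$ with $\omega_n\le\delta^2$. There are at most $c\log(1/\omega_*)$ steps of the first kind and $c\log\log(1/\delta)$ of the second. Hence $n\le c\log\log(1/\delta)$.

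Telescope along $\ell_k=\omega_kh$. By \eqref{level}, \eqref{M} and Lemma \ref{block}, each step costs at most $c\sqrt h\,D$. By \eqref{M} and \eqref{tail}, so do the initial term $\int_I\Delta^h_u\,du$ and the remainder.
\end{proof}

\section{Pathwise uniqueness}\label{sec5}

Let $K=K(\delta)\ge1$ be the constant given by Proposition \ref{holder} if $\alpha>0$, and by Proposition \ref{borel} if $\alpha=0$. From now on
\[
T=T(\delta)=(c_2K)^{-2/\gamma},\qquad\text{so that}\qquad 1/T\le c\,(\log\log(1/\delta))^{2/\gamma}.
\]

\begin{Proposition}\label{stab}
Property $\mathbf W(\delta)$ holds. If $X$ and $Y$ are free $\delta$-solutions with the same $w$, starting from $x$ and $y$, then for all $t\ge0$
\[
\|X_t-Y_t\|\le2^{1+t/T}(|x-y|_p+\delta).
\]
In particular, if $x=y$, there is $c_t$, independent of $\delta$, such that
\begin{equation}\label{close}
\sup_{s\le t}\|X_s-Y_s\|\le c_t\sqrt\delta .
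\end{equation}
\end{Proposition}

\begin{proof}
The functions in $\T$ have oscillation at most $1$, so $\mathbf W(1)$ holds. By Section \ref{sec4} and Proposition \ref{halve}, for $\eta\ge\delta$ we have
\[
\mathbf W(\eta)\Longrightarrow\mathbf A(\eta,K)\Longrightarrow\mathbf W(\eta/2).
\]
After finitely many steps we obtain $\mathbf W(\delta)$, and then $\mathbf A(\delta,K)$. Lemma \ref{strong}, with $a=0$ and $V=0$, and conditioning now give
\[
\|X_{s+u}-Y_{s+u}\|\le2\|X_s-Y_s\|+\delta,\qquad u\le T .
\]
The first estimate follows by iteration. It implies \eqref{close} because $1/T=o(\log(1/\delta))$.
\end{proof}

\begin{Lemma}\label{exist}
For every $x\in E$, the truncated equation \eqref{trunc} has a strong solution, and pathwise uniqueness holds for it.
\end{Lemma}

\begin{proof}
A solution is a free $\delta$-solution for every $\delta$, so uniqueness follows from \eqref{close}.

The drift $B_n$ also satisfies \eqref{bdd}, and the corresponding equation has a weak solution. By the Yamada--Watanabe theorem \cite{On,Ku}, weak existence and pathwise uniqueness give a strong solution $X^n$ on any prescribed basis. The $X^n$ are free $\delta_n$-solutions of \eqref{trunc}, with $\delta_n\to0$. By \eqref{close}, $(X_t^n)_n$ is a Cauchy sequence for $\|\cdot\|$. The coefficients are uniformly bounded, so \eqref{star} and the factorization method show that the laws of the $X^n$ are tight in $C([0,t];E)$. Hence $X^n$ converges in probability in that space to a process $X$ adapted to $w$.

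If $\alpha>0$, we pass to the limit in the equation by continuity. Let $\alpha=0$ and $t>0$. For large $n,k$, apply $\mathbf W(\delta)$ on $[t-T,t]$, with $\delta=\delta_n\vee\delta_k$. The total variation distance between the laws of $X^n_t$ and $X^k_t$ is at most $\Lambda T^{-1/2}c_t\sqrt\delta+\delta$, which tends to zero. So the law of $X_t^n$ converges in total variation to that of $X_t$. Approximating a bounded Borel function $\varphi$ by continuous ones in $L^1$ of the limit law, we get
\[
\E|\varphi(X_t^n)-\varphi(X_t)|\to0 .
\]
Apply this to the Fourier coefficients of $B(t,\cdot)$. We can then pass to the limit in each Fourier coefficient of the equation.
\end{proof}

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $x\in E$. Any two solutions of \eqref{eq} on the same basis, with the same $w$, are indistinguishable.

If moreover $\sigma$ and $|B|_{-\kappa,q}$ are bounded and $f(t,\xi,s)\operatorname{sign}s\le c(1+|s|)$, then \eqref{eq} has a strong solution, defined for all $t\ge0$.
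\end{Theorem}

\begin{proof}
\emph{Step 1. Uniqueness.} Fix $\rho>|x|_E$. In this step $B$, $B_n$ and $G$ are the coefficients truncated at level $\rho$. Write the solution of Lemma \ref{exist} as $\Xi_t^\rho(w)$, where $\Xi^\rho_t$ is a Borel function of $w|_{[0,t]}$. Let $X$ solve \eqref{eq} up to the time
\[
\tau_\rho=\rho\wedge\inf\{t:|X_t|_E\ge\rho\}.
\]
Let $X'$ coincide with $X$ up to $\tau_\rho$ and solve $dX'=AX'\,dt+G(t,X')\,dw$ afterwards. By Girsanov's theorem,
\[
w'_t=w_t-\int_0^t1_{\{u>\tau_\rho\}}\frac{B_n(u,X'_u)}{G(u,X'_u)}\,du,\qquad t\le\rho,
\]
is a cylindrical Wiener process for a probability which agrees with $\Pro$ on $\F_{\tau_\rho}$. Under this probability, $X'$ and $\Xi^\rho(w')$ are free $\delta_n$-solutions driven by $w'$. On the event $\{t\le\tau_\rho\}$ we have $X'_t=X_t$ and $\Xi_t^\rho(w')=\Xi_t^\rho(w)$. Therefore \eqref{close} gives
\[
\|1_{\{t\le\tau_\rho\}}(X_t-\Xi_t^\rho(w))\|\le c\sqrt{\delta_n}.
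\]
Letting $n\to\infty$, we find $X=\Xi^\rho(w)$ on $[0,\tau_\rho]$. Since $\tau_\rho\to\infty$ for any solution, uniqueness follows.

\medskip
\emph{Step 2. Existence.} By Step 1, the processes $\Xi^\rho(w)$ are consistent up to their exit times. It remains to bound them on $[0,t]$ uniformly in $\rho$.

Write $\Xi^\rho(w)=O+Y$, where $O$ is the stochastic convolution plus the convolution of the truncated non-local drift. By the boundedness assumptions, $\bar O=\sup_{s\le t}|O_s|_E$ has expectation bounded uniformly in $\rho$. The function $Y$ solves the heat equation with initial value $x$, and its right-hand side is the truncation of $f$ evaluated at $Y+O$. Where $Y>\bar O$, this right-hand side is at most $c(1+2Y)$. Where $Y<-\bar O$, it is at least $-c(1+2|Y|)$. Comparison with spatially constant functions gives
\[
\sup_{s\le t}|Y_s|_E\le e^{2ct}(1+|x|_E+\bar O).
\]
Hence the exit times tend to infinity almost surely.
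\end{proof}

\section{The critical exponent}\label{sec6}

The spaces $\B_q^{-\kappa}$ increase with $\kappa$. So the next theorem shows that Theorem \ref{main} fails for every $\kappa\ge\kappa_c(\alpha,q)$.

\begin{Theorem}\label{counter}
Let $\alpha\in[0,1)$, $q\in[1,\infty]$ and $\kappa=\kappa_c(\alpha,q)$. There is a bounded Borel map $B:E\to\B_q^{-\kappa}$, with $|B(x)-B(y)|_{-\kappa,q}\le c|x-y|_E^\alpha$, such that for every $x\in E$ the equation
\[
dX_t=[AX_t+B(X_t)]\,dt+dw_t,\qquad X_0=x,
\]
has two strong solutions whose laws differ at every time $t>0$.
\end{Theorem}

\begin{proof}
\emph{Step 1. The drift.} Let $\nu=0$ if $q\ge2/(1-\alpha)$, and $\nu=1$ otherwise. Then
\begin{equation}\label{knu}
\kappa=1+\nu\Big(\frac12-\frac1q\Big)+\alpha\Big(1-\frac\nu2\Big),\qquad \kappa>0,\qquad\kappa+\frac1q<2 .
\end{equation}
Put $N_n=2000^n$, $n\ge1$. If $\nu=0$, let $\phi_n=e_{N_n}$. If $\nu=1$, let $\phi_n$ be the normalization in $H$ of
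\[
\sum_{|j|<N_n}\Big(1-\frac{|j|}{N_n}\Big)e_{2N_n+j},
\]
which is the product of $e_{2N_n}$ and a Fej\'er kernel. In both cases $\phi_n$ involves only the modes $N_n\le k\le3N_n$, and
\[
|\phi_n|_r\le cN_n^{\nu(1/2-1/r)},\qquad1\le r\le\infty .
\]
The Bohr--Favard inequality gives $|A^{-1}\phi_n|_q\le cN_n^{-2}|\phi_n|_q$. Hence
\[
|S(t)\phi_n|_q\le c\min\{1,(N_n^2t)^{-1}\}\,|\phi_n|_q .
\]
Since $0<\kappa<2$, the sum $\sum_n(N_n^2t)^{\kappa/2}\min\{1,(N_n^2t)^{-1}\}$ is bounded in $t$. By \eqref{knu}, it follows that
\begin{equation}\label{besov}
\Big|\sum_na_nN_n\phi_n\Big|_{-\kappa,q}\le c\sup_n|a_n|N_n^{-\alpha(1-\nu/2)} .
\end{equation}

Let $y_n(x)=N_n\langle x,\phi_n\rangle$ and $b(s)=(s\wedge1)\vee(-1)$. With an absolute constant $L$, chosen in Step 4, define
\[
B(x)=L\sum_{n\ge1}b(y_{n+1}(x))\,N_n\phi_n .
\]
We have $|y_{n+1}(x)|\le cN_n^{1-\nu/2}|x|_E$ and $|b(s)-b(s')|\le2|s-s'|^\alpha$. By \eqref{besov}, $B$ has the required bounds.

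\medskip
\emph{Step 2. Two solutions.} Put
\[
O_t=S(t)x+\int_0^tS(t-s)\,dw_s,\qquad g_n(t)=N_n^2\langle S(t)\phi_n,\phi_n\rangle>0 .
\]
Suppose that some processes $\zeta_n$, progressively measurable for the filtration of $w$, satisfy
\begin{equation}\label{casc}
\zeta_n(t)=b\Big(y_n(O_t)+L\int_0^tg_n(t-s)\zeta_{n+1}(s)\,ds\Big),\qquad n\ge1 .
\end{equation}
Then
\[
X_t=O_t+L\int_0^tS(t-s)\sum_n\zeta_{n+1}(s)N_n\phi_n\,ds
\]
is continuous in $E$, by \eqref{besov} and $\kappa+1/q<2$. The $\phi_n$ have disjoint spectra, so $b(y_n(X_t))=\zeta_n(t)$. Thus $X$ is a strong solution.

For $j\ge2$, set $\zeta_j^{j,\pm}\equiv\pm1$, and define $\zeta_n^{j,\pm}$ for $n<j$ by \eqref{casc}. As $b$ is non-decreasing, $\zeta_n^{j,+}$ decreases and $\zeta_n^{j,-}$ increases with $j$. The limits $\zeta^\pm_n$ solve \eqref{casc} and give two strong solutions $X^\pm$.

\medskip
\emph{Step 3. Transmission of the sign.} Let $\tau_n=N_n^{-2}$ and $\mu=1/400$. We have
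\[
e^{-9\pi^2t/\tau_n}\le\tau_ng_n(t)\le e^{-\pi^2t/\tau_n},
\]
whence $\int_0^{\tau_n}g_n\ge1/90$ and $\int_{\tau_n}^\infty g_n\le10^{-5}$. Suppose that $t\ge\tau_n$, and that $\zeta_{n+1}=1$ on $[t-\tau_n,t]$ outside a set of measure at most $\mu\tau_n$. Then the integral in \eqref{casc} is at least $1/90-2\mu-10^{-5}>1/200$. If also $|y_n(O_t)|\le L/200-1$, we get $\zeta_n(t)=1$. The same holds with $-1$ in place of $1$.

Fix $t_0>0$, and choose $n_0$ such that $|y_n(S(t)x)|\le1$ for $n\ge n_0$ and $t\ge t_0$. Fix $j>n_0$. For $n_0\le n\le j$ and $t\ge t_0+2\tau_n$, define $\chi_n(t)\in\{0,1\}$ as follows. Let $\chi_j=0$. For $n<j$, let $\chi_n(t)=1$ exactly when
\[
|y_n(O_t)|>\frac L{200}-1\qquad\text{or}\qquad\frac1{\tau_n}\int_{t-\tau_n}^t\chi_{n+1}(s)\,ds>\mu .
\]
By downward induction, $\chi_n(t)=0$ implies $\zeta_n^{j,\pm}(t)=\pm1$. Moreover $\chi_n(t)$ depends only on the modes $k\ge N_n$ of $O$ during $[t-2\tau_n,t]$.

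\medskip
\emph{Step 4. Errors do not accumulate.} Let $p_n=\sup_t\Pro(\chi_n(t)=1)$. The Gaussian variable $y_n(O_t)$ has mean in $[-1,1]$ and variance at most $1$. Fix $L$ so that the first event in the definition of $\chi_n(t)$ has probability at most $\mu^2/8$.

For two jointly Gaussian families, the maximal correlation between square integrable functions of the families equals the maximal correlation between their linear spans \cite{KR}. The modes $k\ge N_{n+1}$ of $O$ are independent Ornstein--Uhlenbeck processes with deterministic initial values and rates at least $1/\tau_{n+1}$. Across a time gap $u$, their maximal linear correlation is therefore at most $e^{-u/\tau_{n+1}}$. It follows that
\[
\E\,\chi_{n+1}(s)\chi_{n+1}(s')\le p_{n+1}^2+p_{n+1}\min\{1,e^{2-|s-s'|/\tau_{n+1}}\}.
\]
Average over $s,s'\in[t-\tau_n,t]$ and use Chebyshev's inequality:
\[
p_n\le\frac{\mu^2}8+\frac1{\mu^2}\Big(p_{n+1}^2+\frac{6\tau_{n+1}}{\tau_n}\,p_{n+1}\Big).
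\]
Here $6\tau_{n+1}/\tau_n=6\cdot2000^{-2}\le\mu^2/4$ and $p_j=0$. By induction, $p_n\le\mu^2/4$ for $n_0\le n\le j$.

\medskip
\emph{Step 5. Conclusion.} Given $t>0$, take $t_0=t/2$ and $n\ge n_0$ with $2\tau_n\le t/2$. Letting $j\to\infty$, we obtain
\[
\Pro\big(y_n(X_t^+)\ge1\big)\ge1-\frac{\mu^2}4,\qquad\Pro\big(y_n(X_t^-)\le-1\big)\ge1-\frac{\mu^2}4 .
\]
Hence $X^+_t$ and $X_t^-$ have different laws.
\end{proof}

\end{document}
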